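\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage[a4paper]{geometry}
\usepackage[linktocpage=true,colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand\mytop[2]{\genfrac{}{}{0pt}{}{#1}{#2}}
\def\expe{{\rm e}}
\def\im{{\rm i}}
\def\id{\,{\rm d}}
\def\eps{\varepsilon}
\def\bigO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cC{{\mathcal C}}
\def\bk{{\bf k}}
\def\bc{{\bf c}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title{Convergence of nonlinear hyperasymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hyperasymptotics, introduced by Berry and Howls in 1990, improves a divergent series by repeatedly re-expanding its remainder in hyperterminants. It is the setting in which the smoothing of the higher-order Stokes phenomenon was found. The method has been applied to nonlinear equations for twenty years, but without error estimates at the higher levels and without knowing whether it converges. In this paper we prove that it does. The hyperasymptotic approximants turn out to be the Taylor polynomials of one bounded holomorphic function, which is obtained by deforming the Stokes maps. For a problem of rank one and any sufficiently large fixed $z$, the optimally truncated approximant that starts from $N$ terms has error at most $C\exp(-N+cN\ln|z|/|z|)$, for every $N$. The bound is uniform up to the Stokes lines and across higher-order Stokes lines. It applies to the first Painlev\'e equation, to non-resonant nonlinear systems in the Poincar\'e domain and, with a modified exponent, to all linear systems with meromorphic coefficients. We also obtain the full asymptotic expansion of the remainder at every level, which carries the smoothing of the higher-order Stokes phenomenon over from hyperterminants to true solutions, and a formula for the late coefficients whose error grows only exponentially.
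\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An asymptotic series that is cut off at its least term leaves an exponentially small remainder, and Berry \cite{Berry89} showed that the Stokes phenomenon takes place smoothly within this remainder. Berry and Howls \cite{BH90,BH91} then found that the remainder can itself be expanded, using the series that are switched on at the Stokes lines, and that the step can be repeated. They called the process hyperasymptotics. In its first form each series was cut off at its own least term, so that the series grew shorter and the process halted with a non-zero error.

Olde Daalhuis and Olver \cite{OO95} removed this barrier, for second-order linear equations, by taking more terms in the earlier series. The error then has exponential order $\expe^{-L|z|}$ as $z\to\infty$, where $L$ increases without bound with the level. The theory was extended to linear equations of higher order and rank one \cite{OD98}, to second-order equations of higher rank \cite{MW97} and to integrals \cite{BHNO18}; see \cite{CF26} for a recent implementation. The functions that occur in the re-expansions are the hyperterminants. Their connection formulae account for the higher-order Stokes phenomenon \cite{HLO04}, which was shown to be smooth by Nemes \cite{Nemes22} for equally spaced exponents, and by Howls, King, Nemes and Olde Daalhuis \cite{HKNO} for the general second hyperterminant.

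Much less is known for nonlinear equations. Olde Daalhuis \cite{OD05a,OD05b,OD22} constructed the expansions for Riccati equations and the first Painlev\'e equation and confirmed them numerically, and the same method is used in \cite[\S6]{HKNO}. Costin and Kruskal \cite{CK99} justified least-term truncation and Berry's smoothing for generic nonlinear systems. We know of no error estimate for a nonlinear equation at the higher levels. The smoothing formulae of \cite{HKNO}, which are theorems about hyperterminants, have therefore described solutions of such equations only formally. A more basic question has also remained open. In a computation $z$ is fixed and the level is increased. Does the process then reach the solution?

There is a reason to doubt it. A nonlinear equation has infinitely many exponentials, and the product of the Stokes multipliers met in $k$ successive re-expansions can grow like $k!$, whereas each re-expansion gains only a fixed factor. Term-by-term estimates therefore cannot give convergence.

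In this paper we show that the process nevertheless converges, at a geometric rate. We insert an auxiliary variable $w$ into the Stokes maps, replacing each small exponential $\expe^{-q(z)}$ by $(wz)^n\expe^{-q(z)}$, where $n$ is the number of terms given up in the corresponding re-expansion. The deformed connection problem can be solved by a contraction argument that never expands the nonlinearity. Its solution $G(z,w)$ agrees with the original function at $w=1/z$, and its Taylor polynomials in $w$ are exactly the hyperasymptotic approximants. Convergence then follows from Cauchy's inequality.

The integral equation that we use for the deformed problem is of a type familiar from nonlinear Riemann--Hilbert problems \cite{GMN10}. The idea of damping the jumps at the origin in order to gain convergence is present there and in \'Ecalle's twisted monomials \cite{Ecalle05}. What is new is the particular deformation and its identification with the hyperasymptotic scheme. Convergent representations of a different kind, not built from hyperterminants, are given by Hadamard expansions \cite{Paris11} and dyadic factorial series \cite{CC16}.

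The paper has four parts. The first (\S\ref{background}--\ref{summary}) describes the class of problems and the approximants, and summarises the results; the main ones are \eqref{mainbound} and \eqref{remainder}. The second (\S\ref{linear}--\ref{late}) contains applications. The third (\S\ref{proofs}--\ref{discussion}) contains the full statements, Theorems \ref{main} and \ref{fixedlevel}, with their proofs and a discussion. Finally, two appendices verify our hypotheses for nonlinear systems and for the first Painlev\'e equation.

\section{Stokes data background}\label{background}

We work directly with connection formulae and make no assumption about the Borel plane. Write $B_r=\{x\in\mathbb C^d:|x|<r\}$, where $|\cdot|$ is the maximum norm, and put $\langle t\rangle=|t|+|t|^{-1}$. Fix $m\ge2$ angles $\theta_1<\dots<\theta_m<\theta_{m+1}=\theta_1+2\pi$, with indices read cyclically, and let $\ell_j$ be the ray $\arg t=\theta_j$. Fix $\eps>0$ with $2\eps<\theta_{j+1}-\theta_j$ for all $j$. For $0<\delta\le\eps$ define the sectors
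\[
V_j(\delta)=\{t\ne0:|\arg t-\theta_j|<\delta\},\qquad
D_j(\delta)=\{t\neq0:\theta_j-\delta<\arg t<\theta_{j+1}+\delta\},
\]
and abbreviate $V_j=V_j(\eps)$, $D_j=D_j(\eps)$. Thus $D_{j-1}$ and $D_j$ overlap along $V_j$.

By \emph{Stokes data} we mean constants $r>0$, $b\ge0$ and, for each $j$, the following two objects.
\begin{enumerate}
\item[(i)] A finite list $q_j=(q_{j,1},\dots,q_{j,k_j})$ of polynomials without constant term. The polynomial $q_{j,i}$ has degree $p_{j,i}\ge1$, and its leading term has positive real part for $|\arg t-\theta_j|\le\eps$. We denote by $\kappa_{j,i}$ the value of this real part at $t=\expe^{\im\theta_j}$.
\item[(ii)] A bounded holomorphic map $\cS_j(t,x,\xi)$, with values in $\mathbb C^d$, defined for
\[
t\in V_j,\qquad x\in B_r,\qquad \xi\in\mathbb C^{k_j},\quad|\xi|<\eps\langle t\rangle^{-b},
\]
and satisfying $\cS_j(t,x,0)=x$.
\end{enumerate}
The \emph{rank} of the data is $p=\max p_{j,i}$. The \emph{Stokes maps} are
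\[
S_j(z,x)=\cS_j\big(z,x,\expe^{-q_{j,1}(z)},\dots,\expe^{-q_{j,k_j}(z)}\big),
\]
and they are defined for $z\in V_j$, $|z|>R$, when $R$ is large enough. A \emph{solution} $Y$ is a family of bounded holomorphic functions $Y_j(z,x)$ of $z\in D_j$, $|z|>R$, and $x\in B_r$, such that
\begin{equation}\label{connect}
Y_j(z,x)=Y_{j-1}\big(z,S_j(z,x)\big),\qquad z\in V_j,\quad|z|>R,
\end{equation}
whenever $x$ and $S_j(z,x)$ lie in $B_r$. We write $M=\sup|Y_j|$. Vector-valued solutions are treated one component at a time.

In applications $x$ stands for the exponentials in a transseries, $Y_j(z,0)$ is the function of primary interest, and the other Taylor coefficients in $x$ are the functions that can be switched on. A typical example is $\cS(t,x,\xi)=x+At^\beta\xi$ with $q(t)=t$, which shifts a transseries parameter by the Stokes multiplier $A$. The weight $\langle t\rangle^{-b}$ leaves room for the powers and logarithms of $t$ that accompany the exponentials.

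All the $Y_j$ have the same asymptotic expansion
\begin{equation}\label{series}
Y_j(z,x)\sim\sum_{s=0}^\infty\frac{a_s(x)}{z^s},\qquad z\to\infty,\quad x\in B_{r/4}.
\end{equation}
This is classical, and it also falls out of the proof of Theorem \ref{main}.

\section{The role of hyperterminants in the re-expansions}\label{scheme}

Since $\cS_j(t,x,0)=x$, for any holomorphic $f$ we have
\begin{equation}\label{Kdef}
f\big(\cS_j(t,x,\xi)\big)=f(x)+\sum_{\alpha\ne0}\xi^\alpha K_{j,\alpha}(t)f(x),
\end{equation}
where $\alpha$ runs over multi-indices. Here $K_{j,\alpha}(t)$ is a differential operator in $x$ of order at most $|\alpha|$, with coefficients that are $\bigO(\langle t\rangle^{b|\alpha|})$. These operators contain the Stokes multipliers, and \eqref{connect} reads
\begin{equation}\label{jump}
Y_j-Y_{j-1}=\sum_{\alpha\ne0}\expe^{-\alpha\cdot q_j(z)}K_{j,\alpha}(z)Y_{j-1}.
\end{equation}

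Hyperasymptotics writes the remainder of \eqref{series} as a Cauchy integral of the jumps \eqref{jump}, and replaces $Y_{j-1}$ in the integrand by an approximation of the same kind with fewer terms. The number $n$ of terms given up is chosen so that $|t^n\expe^{-q(t)}|$ peaks near $|t|=|z|$. It is useful to free this choice from $z$. We fix a constant $C_0\ge1$, take a large parameter $\rho$, and choose any integers $n_j=(n_{j,1},\dots,n_{j,k_j})$ with
\begin{equation}\label{decrement}
\big|n_{j,i}-p_{j,i}\kappa_{j,i}\rho^{p_{j,i}}\big|\le C_0\rho^{p_{j,i}-1}.
\end{equation}
In rank one this says that $n_{j,i}=\kappa_{j,i}\rho+\bigO(1)$. We take $\rho$ so large that all $n_{j,i}\ge b+1$.

The \emph{hyperasymptotic approximants} are defined by $H^N=0$ for $N\le0$ and, for $N\ge1$ and $\theta_j<\arg z<\theta_{j+1}$, by
\begin{equation}\label{Hdef}
H_j^N(z,x)=\sum_{s=0}^{N-1}\frac{a_s(x)}{z^s}+\frac{z^{1-N}}{2\pi\im}\sum_{l=1}^m\sum_{\alpha\ne0}\int_{\ell_l}\frac{t^{N-1}\expe^{-\alpha\cdot q_l(t)}K_{l,\alpha}(t)H_{l-1}^{N-\alpha\cdot n_l}(t,x)}{t-z}\id t .
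\end{equation}
The sum over $\alpha$ is finite. By induction and Lemma \ref{cauchy} below, the integrals converge, and $z^{N-1}H^N_j$ continues to $D_j$, is bounded near the origin and has polynomial growth. Thus the approximants are defined on whole sectors, although $Y$ exists only for large $z$.

To unfold the recursion, call $\bc=((j_1,\alpha_1),\dots,(j_k,\alpha_k))$, with all $\alpha_i\neq0$, a \emph{chain}, and put $N_0=N$, $N_i=N_{i-1}-\alpha_i\cdot n_{j_i}$. Then
\begin{equation}\label{chains}
H^N=\sum_{\bc}\sum_{s=0}^{N_k-1}T_{\bc,s},
\end{equation}
where the empty chain contributes $a_sz^{-s}$ and
\begin{multline}\label{Tdef}
T_{\bc,s}=\frac{z^{1-N}}{(2\pi\im)^k}\int_{\ell_{j_1}}\!\cdots\int_{\ell_{j_k}}
\frac{t_k^{N_k-1-s}\prod_{i=1}^kt_i^{N_{i-1}-N_i}\expe^{-\alpha_i\cdot q_{j_i}(t_i)}}{(t_1-z)(t_2-t_1)\cdots(t_k-t_{k-1})}\\
\times K_{j_1,\alpha_1}(t_1)\cdots K_{j_k,\alpha_k}(t_k)a_s(x)\id t_k\cdots\id t_1 .
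\end{multline}
When $j_{i+1}=j_i$, the contour for $t_{i+1}$ is turned slightly anticlockwise from that for $t_i$.

Suppose that the rank is one and that the $K_{j,\alpha}(t)$ depend on $t$ through powers only. Then \eqref{Tdef} is a linear combination of the hyperterminants
\[
F^{(k)}\left(z;\mytop{M_1,}{\sigma_1,}\mytop{\dots,}{\dots,}\mytop{M_k}{\sigma_k}\right)
=\int_{\ell_{j_1}}\!\cdots\int_{\ell_{j_k}}\frac{\prod_{i=1}^k\expe^{\sigma_it_i}t_i^{M_i-1}}{(z-t_1)(t_1-t_2)\cdots(t_{k-1}-t_k)}\id t_k\cdots\id t_1 .
\]
Logarithms produce derivatives with respect to the $M_i$. In rank one we call $\sum_i\alpha_i\cdot\kappa_{j_i}$ the \emph{length} of a chain and $L=N/\rho$ the \emph{level} of $H^N$. Up to rounding, $H^N$ contains the chains of length less than $L$. When the $\ell_j$ are the Stokes lines and $\rho=|z|$, this is the optimal truncation rule of \cite{OO95,OD98} that is used in \cite{OD05a,OD05b,HKNO}; those papers index the same approximants by the number of steps in a chain.

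The difficulty mentioned in the introduction is visible in \eqref{Tdef}. For $\cS=x+\xi$ we have $K_1=\partial_x$, so a chain of $k$ unit steps carries the coefficient $\partial_x^ka_s$. This grows like $k!$, up to exponential factors, unless $a_s$ is entire.

\section{Summary of main results}\label{summary}

\subsection{Convergence at fixed $z$}
Let $Y$ be any solution for any Stokes data of rank $p$, and take $\rho=|z|$. Theorem \ref{main} gives constants $c$ and $\rho_0$ such that
\begin{equation}\label{mainbound}
\big|Y_j(z,x)-H^N_j(z,x)\big|\le3pM\exp\left(-\frac Np+cN\frac{\ln|z|}{|z|}\right)
\end{equation}
for \emph{all} $N\ge1$, $|z|\ge\rho_0$, $\theta_j\le\arg z\le\theta_{j+1}$ and $x\in B_{r/4}$, and such that the exponent is at most $-N/(2p)$. Letting $N\to\infty$ with $z$ fixed, we see that the hyperasymptotic process converges to the solution. Letting $z\to\infty$ at a fixed level $L$ in rank one, we obtain the error estimate $\bigO(\expe^{-L|z|}|z|^{cL})$.

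\subsection{The approximants as Taylor polynomials}
Behind \eqref{mainbound} lies an identity. For each large $\rho$ there is a radius $\rho_*\sim\rho\expe^{-1/p}$ and a sequence of functions $G_{j,k}$ with $|G_{j,k}|\le M\rho_*^k$, such that
\begin{equation}\label{taylor}
Y_j(z,x)=\sum_{k=0}^\infty\frac{G_{j,k}(z,x)}{z^k}\quad(|z|>\rho_*),\qquad
H_j^N(z,x)=\sum_{k=0}^{N-1}\frac{G_{j,k}(z,x)}{z^k}.
\end{equation}
If $\rho$ is kept fixed, then \eqref{taylor} is a single expansion that converges for all large $z$, with an error of order $(\rho_*/|z|)^N$.

No method that uses only the Stokes data and $N$ coefficients can do better, apart from the value of $\rho_*$. Indeed $(1+(R/z)^N)Y$ is also a solution, it is bounded by $2M$, and it has the same $a_0,\dots,a_{N-1}$ as $Y$.

\subsection{Uniformity across higher-order Stokes lines}
We have not assumed that $\ell_j$ is a ray of steepest descent for the exponentials attached to it. Suppose that two of these, $\expe^{-\omega z}$ and $\expe^{-\omega'z}$, depend on parameters and that $\arg\omega$ passes through $\arg\omega'$. The contours in \eqref{Tdef} do not move, and the hyperterminants are simply continued analytically. The jump in the multipliers that constitutes the higher-order Stokes phenomenon appears only if they are rewritten in terms of principal branches. The constants $c$ and $\rho_0$ depend only on the bounds in \S\ref{background}, so \eqref{mainbound} holds uniformly through any number of such crossings.

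\subsection{The remainder at a fixed level}
In rank one, take $\rho=|z|$ and $N=L\rho+\bigO(1)$ with $L>0$ fixed. Theorem \ref{fixedlevel} states that, for every $J\ge0$,
\begin{equation}\label{remainder}
Y-\sum_{\operatorname{length}(\bc)<L}\ \sum_{s=0}^{N_k-1}T_{\bc,s}
=\sum_{\operatorname{length}(\bc)=L}\ \sum_{s=0}^{J-1}T_{\bc,s}+\bigO\big(\expe^{-L|z|}|z|^{C-J}\big),
\end{equation}
where $C$ does not depend on $J$. The right-hand side contains a bounded number of terms. Uniform approximations for hyperterminants, such as those of \cite{Nemes22,HKNO}, therefore describe the true remainder near a Stokes line.

\section{Application: Linear systems, the gamma function and parabolic germs}\label{linear}

Consider any linear system $y'=A(z)y$ with $A$ meromorphic at infinity. We recall the Hukuhara--Turrittin theorem \cite[\S19]{Wasow}. After $z$ has been replaced by a power of itself, there is a formal fundamental matrix $\widehat F(z)z^\Omega\expe^{Q(z)}$. Here $\widehat F$ is an invertible matrix of formal Laurent series in $1/z$, $Q$ is a diagonal matrix of polynomials without constant terms, and $\Omega$ is a constant matrix commuting with $Q$. Moreover, finitely many sectors cover a neighbourhood of infinity, and on each there is a fundamental matrix $F_jz^\Omega\expe^Q$ with $F_j\sim\widehat F$.

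Let $Q_a$ be the distinct entries of $Q$. Choose the rays $\ell_j$ in the overlaps so that no $Q_a-Q_{a'}$, $a\neq a'$, has a purely imaginary leading term on them. We have
\[
F_{j-1}^{-1}F_j=z^\Omega\expe^QC_j\expe^{-Q}z^{-\Omega}\sim I
\]
with $C_j$ constant. Hence the diagonal blocks of $C_j$ are identity matrices, and the block $C_{j,aa'}$ vanishes unless $\expe^{Q_a-Q_{a'}}$ decays on $\ell_j$. For a suitable integer $h$, the functions $Y_j=z^{-h}F_j(z)x$ are bounded and form a solution for the Stokes data
\[
\cS_j(t,x,\xi)=x+\sum_{a\neq a'}\xi_{aa'}\,t^\Omega C_{j,aa'}t^{-\Omega}x,\qquad q_{j,aa'}=Q_{a'}-Q_a,
\]
where only the decaying exponentials are listed. Thus \eqref{mainbound} holds for every meromorphic linear system, including those whose exponentials have several different orders.

The scaled gamma function $\Gamma^*(z)=(2\pi)^{-1/2}z^{1/2-z}\expe^z\Gamma(z)$, treated in \cite{Nemes22} and \cite[\S5]{HKNO}, is also covered. Take $Y=\expe^x\Gamma^*(z)$ on the right and $Y=\expe^x/\Gamma^*(-z)$ on the left. By the reflection formula, on the rays $\arg z=\pm\frac\pi2$ we have $\cS=x\pm\ln(1-\xi)$ with $\xi=\expe^{\pm2\pi\im z}$.

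A nonlinear example of the same shape is a parabolic germ $f(z)=z+1+\bigO(z^{-2})$. Its two Fatou coordinates $v(z)=z+o(1)$ live on wide sectors about the positive and negative real axes. They are related by convergent horn maps $z+\sum_{k\ge1}A_k^\pm\expe^{\pm2\pi\im kz}$, see \cite{MS16}. Hence the functions $Y=v^{-1}(z+x)-z$ form a solution with $\cS=x+\sum_{k\ge1}A^\pm_k\expe^{\pm2\pi\im kx}\xi^k$.

\section{Application: Nonlinear systems of ODEs}\label{nonlinear}

Let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$ and consider
\begin{equation}\label{system}
y'=-\Lambda y+f(1/z,y),\qquad f(0,y)=\bigO(|y|^2),
\end{equation}
with $f$ holomorphic near the origin of $\mathbb C^{1+d}$. For $\bk\in\mathbb N^d$ put $\omega_{i,\bk}=\bk\cdot\lambda-\lambda_i$. We assume that the $\lambda_i$ lie in an open half-plane bounded by a line through the origin (the Poincar\'e domain), and that $\omega_{i,\bk}\ne0$ unless $\bk$ is the $i$th unit vector ${\bf e}_i$. After a rotation of $z$ we then have
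\begin{equation}\label{poincare}
\Re\lambda_i>0,\qquad\Re\omega_{i,\bk}\ne0\quad(\bk\ne{\bf e}_i).
\end{equation}
To see this, note that on a compact interval of rotations with all $\Re\lambda_i>0$, only finitely many $\omega_{i,\bk}$ can have a vanishing real part.

\begin{proposition}\label{poincareprop}
Assume \eqref{poincare}. There are $\beta\in\mathbb C^d$ and maps $Y_1$, $Y_2$, with common limit $x+\bigO(|x|^2)$ as $z\to\infty$, such that $y=Y_j(z,x(z))$ solves \eqref{system} whenever $x_i(z)=C_i\expe^{-\lambda_iz}z^{\beta_i}$ and $x(z)\in B_r$. These maps form a solution for Stokes data of rank one with $\theta_1=0$, $\theta_2=\pi$. The $i$th component of the Stokes map is
\begin{equation}\label{odestokes}
S_j(z,x)_i=x_i+\sum_{\bk}A_{j,i,\bk}\,\expe^{\omega_{i,\bk}z}z^{\beta_i-\bk\cdot\beta}x^{\bk},
\end{equation}
where the $A_{j,i,\bk}$ are constants and the sum is over those $\bk$ for which $\expe^{\omega_{i,\bk}z}$ decays on $\ell_j$.
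\end{proposition}

Sectorial linearisations of this kind are classical, see \cite{BS07} and the references there. We give a short proof in Appendix \ref{appA}, since we need the Stokes maps in the precise form of \S\ref{background}. The Taylor coefficients in $a_s(x)=\sum_\bk a_{\bk,s}x^\bk$ are the usual transseries coefficients. Theorems \ref{main} and \ref{fixedlevel} now give the following.

\begin{corollary}
For all sufficiently large $|z|$, the hyperasymptotic expansions of the solutions $Y_j(z,x)$ of \eqref{system} converge. Their errors satisfy \eqref{mainbound} with $p=1$, and \eqref{remainder}.
\end{corollary}

As an illustration take $\lambda=(1,\sqrt2)$, which includes the second-order equation of \cite[\S6]{HKNO}. On the positive real axis \eqref{odestokes} reduces to
\[
S_1(z,x)=\left(x_1+A_1\expe^{-z}z^{\beta_1},\ x_2+A_2\expe^{-\sqrt2z}z^{\beta_2}+A_3\expe^{(1-\sqrt2)z}z^{\beta_2-\beta_1}x_1\right).
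\]
At $x=0$ the first step of a chain must be a translation, and the smallest $|\omega_{i,\bk}|$ is $\sqrt2-1$. Hence the only non-empty chains of length at most $\sqrt2$ that contribute have steps $(1)$, $(\sqrt2)$ and $(1,\sqrt2-1)$. With $N=\sqrt2|z|+\bigO(1)$ and $N_1=(\sqrt2-1)|z|+\bigO(1)$, equation \eqref{remainder} becomes
\begin{align*}
Y(z,0)&-\sum_{s=0}^{N-1}\frac{a_{{\bf0},s}}{z^s}+\frac{A_1z^{1-N}}{2\pi\im}\sum_{s=0}^{N_1-1}a_{{\bf e}_1,s}F^{(1)}\left(z;\mytop{N-s+\beta_1}{-1}\right)\\
={}&-\frac{A_2z^{1-N}}{2\pi\im}\sum_{s=0}^{J-1}a_{{\bf e}_2,s}F^{(1)}\left(z;\mytop{N-s+\beta_2}{-\sqrt2}\right)\\
&+\frac{A_1A_3z^{1-N}}{(2\pi\im)^2}\sum_{s=0}^{J-1}a_{{\bf e}_2,s}F^{(2)}\left(z;\mytop{N-N_1+\beta_1+1,}{-1,}\mytop{N_1-s+\beta_2-\beta_1}{1-\sqrt2}\right)
+\bigO\big(\expe^{-\sqrt2|z|}|z|^{C-J}\big).
\end{align*}
Up to sign and contour conventions, this is the relation that is tested numerically in \cite[\S6]{HKNO}, now with an error term. By the last part of Theorem \ref{fixedlevel} it holds throughout the transition region $\arg z=\bigO(|z|^{-1/2})$. The ghost-like hump that those authors found in $F^{(2)}$ is therefore a feature of the solution itself.

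\section{Application: The first Painlev\'e equation}\label{painleve}

In the equation $U_{TT}=6U^2-T$ put $U=\sqrt{T/6}\,(1+h)$ and $z=(24T)^{5/4}/30$. This gives
\begin{equation}\label{PI}
h''+\frac{h'}z=h+\tfrac12h^2+\frac{4(1+h)}{25z^2}.
\end{equation}
The two exponents $\pm1$ are resonant, so \S\ref{nonlinear} does not apply. The appropriate normal form is
\begin{equation}\label{PInormal}
x_1'=-\left(1+\frac{\beta(\nu)}z\right)x_1,\qquad x_2'=\left(1+\frac{\beta(\nu)}z\right)x_2,\qquad\nu=x_1x_2,
\end{equation}
where $\beta$ is an affine function. Note that $\nu$ is constant along solutions.

\begin{proposition}\label{PIprop}
There are functions $Y_1$, $Y_2$ such that $h=Y_j(z,x(z))$ solves \eqref{PI} whenever $x(z)\in B_r$ solves \eqref{PInormal}, and $Y_j(z,0)\to0$ as $z\to\infty$. They form a solution for Stokes data with $\theta_1=0$, $\theta_2=\pi$ and one exponential on each ray, $q_1(t)=t$ and $q_2(t)=-t$.
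\end{proposition}

We deduce this in Appendix \ref{appB} from a theorem of Bittmann. The functions $Y_j(z,0)$ are tritronqu\'ee solutions. In this case the $K_{j,\alpha}(t)$ contain the powers $t^{\beta(\nu)}$, whose derivatives in $x$ introduce logarithms at the higher levels.

\begin{corollary}
For all sufficiently large $|z|$, the hyperasymptotic expansions of the tritronqu\'ee solutions of the first Painlev\'e equation, and of the two-parameter families $Y_j(z,x)$ around them, converge. Their errors satisfy \eqref{mainbound} with $p=1$, and \eqref{remainder}.
\end{corollary}

\section{Application: Late coefficients}\label{late}

Stokes multipliers are usually computed by matching $a_N$, for large $N$, with a hyperasymptotic expansion \cite{OD98,OD05b,HKNO}. That expansion also has a uniform error bound.

\begin{corollary}
With $\rho\ge\rho_0$ and $\rho_*$ as in Theorem \ref{main}, for all $N\ge1$ and $x\in B_{r/4}$,
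\begin{equation}\label{latebound}
\bigg|a_N(x)+\frac1{2\pi\im}\sum_{l=1}^m\sum_{\alpha\ne0}\int_{\ell_l}t^{N-1}\expe^{-\alpha\cdot q_l(t)}K_{l,\alpha}(t)H^{N-\alpha\cdot n_l}_{l-1}(t,x)\id t\bigg|\le M\rho_*^N .
\end{equation}
\end{corollary}

\begin{proof}
Multiply \eqref{fullbound} by $|z|^N$, insert \eqref{Hdef} and \eqref{series}, and let $z\to\infty$ along a ray strictly between two of the $\ell_j$.
\end{proof}

In rank one the choice $\rho=N/L$ gives an error $\bigO(N!\,L^{-N}N^C)$, for any fixed $L$. If instead $\rho$ is fixed, the error grows only exponentially in $N$. The hyperterminant terms in \eqref{latebound} then account for the whole divergence of \eqref{series}, in the sense that what is left over is a convergent series.

\section{Rigorous proofs of the convergence and remainder theorems}\label{proofs}

\subsection{Notation and two lemmas}
The letter $C$ denotes constants that may change from line to line. Until \S\ref{fixedsection} they depend only on $d$, $r$, $R$, $b$, $\eps$, $C_0$, the angles $\theta_j$, the numbers $k_j$ and $p_{j,i}$, upper bounds for the $\cS_j$ and for the coefficients of the $q_{j,i}$, and a lower bound for the $\kappa_{j,i}$. The same is true of $c$ and $\rho_0$.

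For a family $f=(f_l)$, with $f_l$ holomorphic on $V_l(\delta)$, put $\|f\|=\max_l\sup\langle t\rangle|f_l(t)|$ and
\[
(\cC f)_j(z)=\frac1{2\pi\im}\sum_{l=1}^m\int_{\ell_l}\frac{f_l(t)}{t-z}\id t,\qquad\theta_j<\arg z<\theta_{j+1}.
\]

\begin{lemma}\label{cauchy}
Let $0<\delta\le\eps$ and $\|f\|<\infty$. Then $(\cC f)_j$ continues holomorphically to $D_j(\delta)$, tends to $0$ as $z\to\infty$ there, and satisfies
\[
|(\cC f)_j|\le C\delta^{-1}\|f\|\ \text{ on }D_j(\delta),\qquad(\cC f)_j-(\cC f)_{j-1}=f_j\ \text{ on }V_j(\delta).
\]
\end{lemma}

\begin{proof}
The continuation and the jump relation follow by rotating the rays and taking a residue. If the angle between $z$ and a ray of integration is at least $\delta/4$, then $|t-z|\ge\max(|t|,|z|)\sin(\delta/4)$ on that ray. Since $\int_0^\infty\id u/(u\langle u\rangle)=\pi/2$, the integral is then at most $C\delta^{-1}\|f\|$, and it tends to $0$ with $1/z$ by dominated convergence. If $z$ is within an angle $\delta/2$ of $\ell_j$ or $\ell_{j+1}$, we obtain this separation by turning that ray outwards through $3\delta/4$. If $z\in D_j(\delta)$ lies further outside, we keep the ray and add the residue $f_j(z)$ or $-f_{j+1}(z)$.
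\end{proof}

We now introduce the deformed exponentials
\begin{equation}\label{deformed}
\xi_{j,i}(t,w)=(wt)^{n_{j,i}}\expe^{-q_{j,i}(t)} .
\end{equation}
They reduce to the original ones at $w=1/t$. Unlike those, they are small along the whole ray.

\begin{lemma}\label{small}
There is a constant $c$ with the following property. Put
\begin{equation}\label{rhostar}
\rho_*=\rho\exp\left(-\frac1p+c\frac{\ln\rho}\rho\right).
\end{equation}
If $\rho$ is large, $t\in V_j(1/\rho)$ and $|w|\le1/\rho_*$, then $|\xi_{j,i}(t,w)|\le\rho^{-2}\langle t\rangle^{-b-1}$.
\end{lemma}

\begin{proof}
Drop the indices, write $p'\le p$ for the degree of $q$, and put $|t|=\rho u$. The lower-order terms of $q$ and the deviation of $\arg t$ from $\theta_j$ together change $\Re q(t)$ by at most $C\rho^{p'-1}(1+u^{p'})$. By \eqref{decrement}, therefore,
\[
\Re q(t)\ge\frac{n''}{p'}u^{p'}-\frac{Cn}\rho,\qquad n''=n\left(1-\frac C\rho\right).
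\]
Also $\langle t\rangle\le2\rho\max(u,u^{-1})$. Since $n\ge\rho/C$, for $n'=n\pm(b+1)$ we have
\[
\sup_{u>0}u^{n'}\expe^{-n''u^{p'}/p'}=\left(\frac{n'}{\expe n''}\right)^{n'/p'}\le\exp\left(-\frac n{p'}+\frac{Cn}\rho\right).
\]
Hence
\[
\rho^2\langle t\rangle^{b+1}|\xi(t,w)|\le(2\rho)^{b+3}\big(|w|\rho\big)^n\expe^{-n/p'+Cn/\rho}\le\left(|w|\rho\,\expe^{-1/p+c\ln\rho/\rho}\right)^n
\]
for a suitable $c$, where we have used $n\ge\rho/C$ once more. The right-hand side is $(|w|\rho_*)^n\le1$.
\end{proof}

\subsection{The convergence theorem}

\begin{theorem}\label{main}
Let Stokes data of rank $p$ be given. There are constants $c$ and $\rho_0$ such that the following holds for $\rho\ge\rho_0$, for any integers satisfying \eqref{decrement}, and with $\rho_*$ given by \eqref{rhostar}. For every solution $Y$ bounded by $M$ there are holomorphic functions
\[
G_j(z,x,w)=\sum_{k=0}^\infty G_{j,k}(z,x)w^k,\qquad z\in D_j(1/\rho),\quad x\in B_{r/4},\quad|w|<1/\rho_*,
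\]
also bounded by $M$, such that
\[
Y_j(z,x)=G_j(z,x,1/z)\quad(|z|>\rho_*),\qquad H_j^N(z,x)=\sum_{k=0}^{N-1}\frac{G_{j,k}(z,x)}{z^k}\quad(N\ge1).
\]
Consequently, for $z\in D_j(1/\rho)$, $|z|>\rho_*$, $x\in B_{r/4}$ and all $N\ge1$,
\begin{equation}\label{fullbound}
\big|Y_j(z,x)-H^N_j(z,x)\big|\le\frac M{1-\rho_*/|z|}\left(\frac{\rho_*}{|z|}\right)^N .
\end{equation}
\end{theorem}

For $\rho=|z|$ large we have $\rho_*/|z|\le\expe^{-1/(2p)}$, and \eqref{fullbound} gives \eqref{mainbound}.

\begin{proof}
Throughout, $\delta=1/\rho$, $|w|<1/\rho_*$, and $\rho$ is large; in particular $\rho_*>R$.

\emph{Step 1: the deformed Stokes maps.} By Lemma \ref{small} we may define
\[
S_j^w(t,x)=\cS_j\big(t,x,\xi_j(t,w)\big)=x+s_j(t,x,w),\qquad t\in V_j(\delta),\quad x\in B_r .
\]
The Schwarz lemma in $\xi$, followed by Cauchy's inequality in $x$, gives
\begin{equation}\label{sbound}
|s_j|+|\partial_xs_j|\le C\rho^{-2}\langle t\rangle^{-1},\qquad|x|\le\tfrac78r .
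\end{equation}
By \eqref{deformed},
\begin{equation}\label{diagonal}
S_j^{1/z}(z,x)=S_j(z,x),\qquad z\in V_j(\delta),\quad|z|>\rho_* .
\end{equation}

\emph{Step 2: the nonlinear connection problem.} Consider families $\psi=(\psi_j)$ of holomorphic maps $\psi_j(z,y,w)$ of $z\in D_j(\delta)$, $y\in B_{3r/4}$ and $w$, with $\sup|\psi_j|\le r/8$. They form a complete metric space. Define a map on this space by
\[
\psi\longmapsto-\cC f,\qquad f_l(t)=s_l\big(t,y+\psi_l(t,y,w),w\big).
\]
By Lemma \ref{cauchy} and \eqref{sbound}, the image is bounded by $C\delta^{-1}\rho^{-2}=C/\rho$, and the Lipschitz constant is at most $C/\rho$. So there is a fixed point $\psi$, and $|\psi_j|\le C/\rho$. Put $\Psi_j=y+\psi_j$. The jump relation in Lemma \ref{cauchy} gives
\begin{equation}\label{Psijump}
\Psi_{j-1}(z,y,w)=S_j^w\big(z,\Psi_j(z,y,w)\big),\qquad z\in V_j(\delta).
\end{equation}

On $|y|\le\frac58r$ we also have $|\partial_y\psi_j|\le C/\rho$. Hence, for $x\in B_{r/2}$, the equation $\Psi_j(z,y,w)=x$ has exactly one solution $y=\Phi_j(z,x,w)$ with $|y|\le\frac58r$, and $\Phi_j$ is holomorphic. If $x\in B_{r/4}$, then $S^w_j(z,x)\in B_{r/2}$, so \eqref{Psijump} and uniqueness give
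\begin{equation}\label{Phijump}
\Phi_j(z,x,w)=\Phi_{j-1}\big(z,S_j^w(z,x),w\big),\qquad z\in V_j(\delta).
\end{equation}

\emph{Step 3: removing the Stokes phenomenon from $Y$.} For $1/w\in D_j(\delta)$ and $y\in B_{3r/4}$, define
\[
g_j(w,y)=Y_j\big(1/w,\Psi_j(1/w,y,w)\big).
\]
If $z=1/w\in V_j(\delta)$, then \eqref{connect}, \eqref{diagonal} and \eqref{Psijump} show that
\[
g_j(w,y)=Y_{j-1}\big(z,S_j(z,\Psi_j(z,y,w))\big)=Y_{j-1}\big(z,\Psi_{j-1}(z,y,w)\big)=g_{j-1}(w,y).
\]
So the $g_j$ define a single holomorphic function $g$ for $0<|w|<1/\rho_*$. It is bounded by $M$, and therefore it extends holomorphically to $w=0$. We set
\[
G_j(z,x,w)=g\big(w,\Phi_j(z,x,w)\big),\qquad z\in D_j(\delta),\quad x\in B_{r/2}.
\]
Then $|G_j|\le M$. Since $\Phi_j$ inverts $\Psi_j$, we have $G_j(z,x,1/z)=Y_j(z,x)$ for $|z|>\rho_*$. Cauchy's inequality gives $|G_{j,k}|\le M\rho_*^k$. Thus, if we put
\[
h_j^N(z,x)=\sum_{k=0}^{N-1}G_{j,k}(z,x)z^{N-1-k}\quad(N\ge1),\qquad h_j^N=0\quad(N\le0),
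\]
then
\begin{equation}\label{tail}
\big|Y_j-z^{1-N}h_j^N\big|\le\frac M{1-\rho_*/|z|}\left(\frac{\rho_*}{|z|}\right)^N,\qquad|z|>\rho_* .
\end{equation}
It remains to prove that $z^{1-N}h^N=H^N$.

\emph{Step 4: identification of the Taylor polynomials.} Let $x\in B_{r/4}$. By \eqref{Phijump}, \eqref{Kdef} and \eqref{deformed}, for $z\in V_j(\delta)$ and small $w$,
\[
G_j-G_{j-1}=\sum_{\alpha\neq0}(wz)^{\alpha\cdot n_j}\expe^{-\alpha\cdot q_j(z)}K_{j,\alpha}(z)G_{j-1}.
\]
Now $h_j^N$ is the coefficient of $w^{N-1}$ in $G_j/(1-wz)$. Dividing by $1-wz$ and comparing coefficients, we obtain
\begin{equation}\label{hjump}
h_j^N-h^N_{j-1}=f_j^N:=\sum_{\alpha\ne0}z^{\alpha\cdot n_j}\expe^{-\alpha\cdot q_j(z)}K_{j,\alpha}(z)h_{j-1}^{N-\alpha\cdot n_j}.
\end{equation}
The functions $h^N_j$, and their derivatives in $x$, are $\bigO((1+|z|)^{N-1})$. The sum is finite and $n_{j,i}\ge b+1$, so $\|f^N\|<\infty$.

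By Lemma \ref{cauchy}, $h^N-\cC f^N$ is single-valued on $\mathbb C\setminus\{0\}$, bounded near the origin and $\bigO(z^{N-1})$ at infinity. It is therefore a polynomial $P_N$ in $z$ of degree less than $N$. As $z\to\infty$ we have $\cC f^N\to0$, and $z^{N-1}Y_j-h_j^N\to0$ by \eqref{tail}. Hence $z^{N-1}Y_j-P_N\to0$, for every $N$ and locally uniformly in $x$. This proves \eqref{series} on $D_j(\delta)$ and shows that $P_N=\sum_{s<N}a_sz^{N-1-s}$. We conclude that
\[
h^N=\sum_{s=0}^{N-1}a_sz^{N-1-s}+\cC f^N .
\]
With $f^N$ given by \eqref{hjump}, this is the recursion \eqref{Hdef} for $z^{1-N}h^N$. By induction $z^{1-N}h^N=H^N$, and \eqref{tail} is \eqref{fullbound}.
\end{proof}

\subsection{The remainder at a fixed level}\label{fixedsection}

\begin{theorem}\label{fixedlevel}
Let $Y$ be a solution for Stokes data of rank one, and fix $L>0$. There is a constant $C$ such that, for every $J\ge0$, the expansion \eqref{remainder} holds for $Y_j$ as $\rho=|z|\to\infty$ with $N=L\rho+\bigO(1)$. It is uniform for $\theta_j\le\arg z\le\theta_{j+1}$ and for $x$ in compact subsets of $B_{r/4}$. If every $q_{l,i}$ is real on $\ell_l$, then it remains valid when $\arg z$ leaves this interval by $\bigO(\rho^{-1/2})$.
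\end{theorem}

\begin{proof}
Let $\widetilde H^{L,N}$ be the sum of all the terms $T_{\bc,s}$ that appear in \eqref{remainder}, and put $\widetilde H^{0,N}=\sum_{s<J}a_sz^{-s}$. For $L>0$ and large $\rho$, the function $\widetilde H^{L,N}$ satisfies \eqref{Hdef}, with $\alpha$ restricted to $\alpha\cdot\kappa_l\le L$ and with $\widetilde H^{L-\alpha\cdot\kappa_l,N-\alpha\cdot n_l}$ in the integrand.

We write $A\lesssim B$ if $|A|\le C'\rho^CB$, where $C$ does not depend on $J$, although $C'$ may. Fix a large $R'$, let $\chi$ be the indicator function of $|z|>R'$, and put
\[
E_j^{L,N}=z^{N-1}\big(\chi Y_j-\widetilde H_j^{L,N}\big).
\]
We claim that, locally uniformly in $x\in B_{r/4}$,
\begin{equation}\label{claim}
E_j^{L,N}\lesssim\rho^{-J}(\rho/\expe)^N\qquad\text{on the whole of }D_j(1/\rho).
\end{equation}
At $|z|=\rho$ this is the first assertion.

We use induction on $\lceil L/\min\kappa_{l,i}\rceil$. Changing $R'$ changes $E^{L,N}$ by $\bigO(C^\rho)$, which is negligible in \eqref{claim}. By using both $R'$ and $4R'$, we see that it is enough to prove \eqref{claim} for $|z|\le R'/2$ and for $|z|\ge2R'$.

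The function $E^{L,N}$ is bounded and tends to $0$ at infinity, by \eqref{series} and Lemma \ref{cauchy}. Hence it is the Cauchy integral of its jumps across the circle $|t|=R'$ and the rays. The jump across the circle is $\bigO(C^\rho)$. By \eqref{jump}, the jump across $\ell_j$ is
\begin{equation}\label{Ejump}
\begin{split}
f_j={}&\sum_{0<\alpha\cdot\kappa_j<L}t^{\alpha\cdot n_j}\expe^{-\alpha\cdot q_j}K_{j,\alpha}E_{j-1}^{L-\alpha\cdot\kappa_j,N-\alpha\cdot n_j}
+\sum_{\alpha\cdot\kappa_j=L}t^{N-1}\expe^{-\alpha\cdot q_j}K_{j,\alpha}\Big(\chi Y_{j-1}-\sum_{s<J}a_st^{-s}\Big)\\
&+\chi\,t^{N-1}\sum_{\alpha\cdot\kappa_j>L}\expe^{-\alpha\cdot q_j}K_{j,\alpha}Y_{j-1}.
\end{split}
\end{equation}
On $V_j(1/\rho)$ we have $\Re(\alpha\cdot q_j(t))\ge(\alpha\cdot\kappa_j)(1-C/\rho)|t|$. Moreover, if $L''\ge L'>0$ and $a$ are fixed and $N'=L'\rho+\bigO(1)$, then
\begin{equation}\label{sup}
\sup_{u>0}u^{N'+a}\expe^{-L''(1-C/\rho)u}=\bigO\Big(\rho^a(\rho/\expe)^{N'}(L'/L'')^{N'}\Big).
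\end{equation}

We estimate the three sums in \eqref{Ejump}. For the first, use the induction hypothesis, Cauchy's inequality in $x$, and \eqref{sup} with $L'=L''=\alpha\cdot\kappa_j$. For the second, the bracket is $\bigO(|t|^{-J})$ for all $t$, and we use \eqref{sup} with $L'=L''=L$. For the third, Cauchy's inequality in $\xi$ gives $|K_{j,\alpha}Y_{j-1}|\le M(C\langle t\rangle^b)^{|\alpha|}$. The numbers $\alpha\cdot\kappa_j$ form a discrete set, so for $R'$ large the sum over $\alpha$ is $\bigO(\expe^{-L''|t|})$ with some $L''>L$, and \eqref{sup} gains an exponentially small factor. In all three cases
\[
\langle t\rangle f_j(t)\lesssim\rho^{-J}(\rho/\expe)^N,\qquad t\in V_j(1/\rho).
\]

The function $f_j$ is holomorphic on each side of the circle. We can therefore rotate the two parts of each ray as in Lemma \ref{cauchy}. This adds only arcs of the circle, which are at distance at least $R'/2$ from $z$, and the estimate loses only a factor $C\rho$. This proves \eqref{claim}.

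Finally, suppose that every $q_{l,i}$ is real on $\ell_l$. If $|z|=\rho$ and $\arg z=\theta_l+\bigO(\rho^{-1/2})$, then $|\expe^{-q_{l,i}(z)}|=\bigO(\expe^{-\kappa_{l,i}\rho})$. The relation $E_l-E_{l-1}=f_l$ holds throughout $V_l$, with $f_l$ given by \eqref{Ejump}. Induction on $L$, with the same three estimates, carries \eqref{claim} at such points from either side of $\ell_l$ to the other.
\end{proof}

\section{Conclusion and discussion}\label{discussion}

We have proved that hyperasymptotic expansions converge geometrically whenever the Stokes maps depend holomorphically on finitely many small exponentials. The class includes all meromorphic linear systems, non-resonant nonlinear systems of rank one in the Poincar\'e domain, parabolic germs and the first Painlev\'e equation. In these problems the coefficients of the divergent series, together with the Stokes multipliers, determine the solution through the hyperasymptotic process alone. In rank one the remainder at each level is asymptotically a finite sum of hyperterminants, so that smoothing laws for those functions become smoothing laws for solutions.

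The proof also explains why the factorial growth of the products of multipliers does no harm. That growth comes from expanding a composition of holomorphic maps into a product of differential operators. In Step 2 of the proof of Theorem \ref{main} the maps are composed before any expansion is made.

Two limitations should be stated. First, we require $|z|\ge\rho_0$. The constant can be traced through the proof once bounds for the Stokes maps are known, but we have not computed it in any example. Secondly, we do not treat general resonances, nor eigenvalues in the Siegel domain. In the latter case the numbers $\omega_{i,\bk}$ can accumulate at zero, and we do not know whether the process converges.

\appendix

\section{Proof of Proposition \ref{poincareprop}}\label{appA}

By \eqref{poincare} there are $c_1>0$ and $0<\eta<\frac\pi4$ such that $\Re(\omega_{i,\bk}\expe^{\im\varphi})$ has the sign of $\Re\omega_{i,\bk}$, and has modulus at least $c_1(1+|\bk|)$, whenever $|\varphi|\le\eta$ and $\bk\ne{\bf e}_i$. Here $|\bk|=k_1+\dots+k_d$.

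\emph{Preparation.} By Poincar\'e's linearisation theorem, an analytic change of $y$, tangent to the identity, removes $f(0,y)$. A further substitution $y\mapsto y+z^{-1}\phi(y)$ adds $\omega_{i,\bk}\phi_{i,\bk}$ to the coefficient of $z^{-1}y^\bk$ in the $i$th equation. We can thus remove all these coefficients except those with $\bk={\bf e}_i$, which we call $\beta_i$, and the resulting $\phi$ converges. With $B=\operatorname{diag}(\beta_i)$ the system becomes
\begin{equation}\label{prepared}
y'=(-\Lambda+B/z)y+z^{-2}g(1/z,y),
\end{equation}
with $g$ holomorphic at the origin.

\emph{Linearisation in two sectors.} Let $\mathcal D_\pm$ be the union, over $|\varphi|\le\eta$, of the half-planes $\pm\Im(z\expe^{-\im\varphi})>R$. We look for $y=x+u(z,x)$ that solves \eqref{prepared} whenever $x'=(-\Lambda+B/z)x$. The coefficient of $x^\bk$ in $u_i$ must satisfy
\begin{equation}\label{modes}
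u_{i,\bk}'-(\omega-\mu/z)u_{i,\bk}=v_{i,\bk},\qquad\omega=\omega_{i,\bk},\quad\mu=\bk\cdot\beta-\beta_i,
\end{equation}
where $v=z^{-2}g(1/z,x+u)$. For $z$ in the half-plane with angle $\varphi$ we take
\[
u_{i,\bk}(z)=-\int_z^\infty\expe^{\omega(z-t)}(t/z)^\mu v_{i,\bk}(t)\id t
\]
along $t=z\pm s\expe^{\im\varphi}$, $s\ge0$. The sign is that of $\Re\omega$, and is $+$ when $\bk={\bf e}_i$. By Cauchy's theorem the result does not depend on $\varphi$.

Since $|\mu|\le C(1+|\bk|)$, the kernel has modulus at most $1$ when $R$ is large, for all $\bk$. If the line of integration is at distance $R_1$ from the origin, it follows that
\begin{equation}\label{modebound}
|u_{i,\bk}(z)|\le\frac\pi{R_1}\sup|t^2v_{i,\bk}(t)| .
\end{equation}
We always have $R_1>R$. Now work in the Banach algebra with norm $\sum_\bk r_1^{|\bk|}\sup_{\mathcal D_\pm}|u_\bk|$. For small $r_1$, the map $u\mapsto g(1/z,x+u)$ is bounded and Lipschitz on the ball of radius $r_1$, uniformly for large $R$. By \eqref{modebound}, the map that sends $u$ to the above integrals is a contraction of this ball once $R$ is large. We obtain solutions $u_\pm$ on $\mathcal D_\pm\times B_{r_1}$.

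Take $\theta_1=0$, $\theta_2=\pi$ and $\eps\le\eta/2$. For large $z$ in $D_1$ or $D_2$ we can choose $\varphi=\pm\eta$ so that $R_1\ge|z|\sin(\eta/2)$. Hence $u_\pm=\bigO(1/z)$ there. Put $X_1=x+u_+$ and $X_2=x+u_-$. Undoing the preparation turns $X_j$ into the required $Y_j$.

\emph{The Stokes maps.} For large $z\in V_j$ and $x\in B_r$, with $r=r_1/2$, the map $S_j=X_{j-1}^{-1}\circ X_j$ is holomorphic and equals $x+\bigO(1/z)$. It gives \eqref{connect}. It takes solutions of $x'=(-\Lambda+B/z)x$ to solutions, so its Taylor coefficients satisfy \eqref{modes} with $v=0$ and are constant multiples of $\expe^{\omega z}z^{-\mu}$. Letting $z\to\infty$ along $\ell_j$ gives \eqref{odestokes}. Cauchy's inequality at one fixed point of $\ell_j$ shows that $|A_{j,i,\bk}|\le C^{1+|\bk|}$. Therefore
\begin{equation}\label{Abound}
\big|A_{j,i,\bk}\,t^{-\mu}x^\bk\big|\le\big(C\langle t\rangle^C\big)^{1+|\bk|},\qquad t\in V_j,\quad x\in B_r .
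\end{equation}

Choose $K$ so that $\Re\omega_{i,\bk}>0$ for $|\bk|\ge K$. As variables $\xi$ take those $\expe^{\omega_{i,\bk}t}$ with $|\bk|\le K$ that decay on $\ell_j$ and, on the negative real axis, also the $\expe^{\lambda_it}$. A term of \eqref{odestokes} with $|\bk|>K$ can occur only on the negative real axis. For such a term write $\bk=\bk'+\bk''$ with $|\bk'|=K$, so that $\expe^{\omega_{i,\bk}t}=\expe^{\omega_{i,\bk'}t}\expe^{\bk''\cdot\lambda t}$. In this way each exponential in \eqref{odestokes} becomes a monomial in $\xi$ of degree at least $(1+|\bk|)/(K+1)$. By \eqref{Abound}, the resulting series $\cS_j(t,x,\xi)$ converges and is bounded for $|\xi|<\eps\langle t\rangle^{-b}$, if $b$ is large and $\eps$ is small. \qed

\section{Proof of Proposition \ref{PIprop}}\label{appB}

We use the following theorem of Bittmann, which we state in the variable $z$. The existence of the maps is \cite[Theorem 1.10]{Bit16}, and the uniformity of their expansion is proved in \cite{Bit18}.

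\begin{theorem}[Bittmann]\label{bittmann}
Consider $y_1'=-y_1+f_1(1/z,y)$, $y_2'=y_2+f_2(1/z,y)$, where $f_1$, $f_2$ are holomorphic and vanish to second order at the origin of $\mathbb C^3$. Suppose that the trace of the Jacobian matrix at $y=0$ is $-a/z+\bigO(z^{-2})$ with $\Re a>0$. Suppose also that the autonomous system at $z=\infty$ is analytically conjugate to a linear system multiplied by a non-vanishing function. Then there are $a_1$, $a_2$ with $a_1+a_2=a$, a convergent series $\gamma$ with $\gamma(0)=0$, and two holomorphic changes of variable $\eta=\Xi_\pm(z,y)=y+\bigO(|z|^{-2}+|y|^2)$ that transform the system into
\[
\eta_1'=-\left(1+\frac{a_1}z+\gamma(\eta_1\eta_2)\right)\eta_1,\qquad\eta_2'=\left(1-\frac{a_2}z+\gamma(\eta_1\eta_2)\right)\eta_2 .
\]
They are defined for small $y$ and for large $z$ in sectors of opening greater than $\pi$ centred on the positive and negative imaginary axes. They have the same asymptotic expansion in powers of $1/z$, uniformly in $y$.
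\end{theorem}

\emph{Reduction to \eqref{PInormal}.} Put $y_1=\frac12(h-h')$ and $y_2=\frac12(h+h')$. Then \eqref{PI} takes the above form with
\[
f_2=-f_1=\frac12\left(\tfrac12h^2-\frac{h'}z+\frac{4(1+h)}{25z^2}\right),
\]
and $a=1$. At $z=\infty$ there is the first integral $y_1y_2+\frac1{12}h^3$. By the Morse lemma it equals $y_1y_2$ in suitable coordinates, and in these the vector field is a non-vanishing multiple of $y_1\partial_{y_1}-y_2\partial_{y_2}$. So Theorem \ref{bittmann} applies.

With $\nu=x_1x_2$, we substitute
\[
\eta_1=x_1\expe^{\phi(z,\nu)},\qquad\eta_2=\frac{x_2}z\expe^{-\phi(z,\nu)},\qquad\phi(z,\nu)=\int_z^\infty\left(\gamma\Big(\frac\nu t\Big)-\gamma'(0)\frac\nu t\right)\id t .
\]
The function $\phi$ is holomorphic at $z=\infty$ and vanishes there. Since $a_1+a_2=1$, the normal form becomes \eqref{PInormal} with $\beta(\nu)=a_1+\gamma'(0)\nu$. Let $Y_1$ and $Y_2$ be $h=y_1+y_2$, expressed in terms of $(z,x)$ through $\Xi_+^{-1}$ and $\Xi_-^{-1}$. They are bounded and holomorphic for small $x$. On the overlaps $\Xi_+-\Xi_-=\bigO(z^{-2})$. Hence \eqref{connect} holds with maps $S_j=x+\bigO(1/z)$ that take solutions of \eqref{PInormal} to solutions.

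\emph{The Stokes maps.} We treat the positive real axis. The negative one is the same, with $x_1$ and $x_2$ interchanged and $\xi=\expe^t$. Write $\tilde x=S_1(z,x)$ and $\tilde\nu=\tilde x_1\tilde x_2$, and put
\[
f^{(0)}=\tilde\nu,\qquad f^{(1)}=\tilde x_1z^{\beta(\tilde\nu)-\beta(\nu)},\qquad f^{(-1)}=\tilde x_2z^{\beta(\nu)-\beta(\tilde\nu)} .
\]
As $z\to+\infty$ these tend to $\nu$, $x_1$ and $x_2$ respectively, because $\tilde\nu-\nu=\bigO(1/z)$. Along solutions of \eqref{PInormal}, the derivative of $f^{(l)}$ is $-l(1+\beta(\nu)/z)f^{(l)}$.

Any holomorphic function on a bidisc can be written uniquely as $\sum_{k\in\mathbb Z}f_k(\nu)x^{[k]}$, where $x^{[k]}=x_1^k$ for $k\ge0$ and $x^{[k]}=x_2^{-k}$ for $k<0$. For $f^{(l)}$ the differential equation gives
\[
f^{(l)}_k(z,\nu)=g^{(l)}_k(\nu)\,\tau^{l-k},\qquad\tau=\expe^{-z}z^{-\beta(\nu)} .
\]
The limits as $z\to+\infty$ show that $g_k^{(l)}=0$ for $k>l$, and that the term $k=l$ is the limit itself. Cauchy's inequality at one fixed $z$ gives $|g^{(l)}_{l-i}(\nu)|\le C^i$ for $i\ge1$ and $x$ in a smaller bidisc $B_r$.

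Now replace $\tau$ by $\xi t^{-\beta(\nu)}$, and let $b_0=\sup_{B_r}|\beta|$. For small $\eps$, for $t\in V_1$ and for $|\xi|<\eps\langle t\rangle^{-b_0-1}$, the three series converge. They differ from $\nu$, $x_1$ and $x_2$ by $\bigO(|\xi|\langle t\rangle^{b_0})$. In particular $(\beta(f^{(0)})-\beta(\nu))\ln t$ is bounded. Therefore
\[
\cS_1(t,x,\xi)=\left(f^{(1)}t^{\beta(\nu)-\beta(f^{(0)})},\ f^{(-1)}t^{\beta(f^{(0)})-\beta(\nu)}\right)
\]
is bounded and holomorphic. It equals $x$ at $\xi=0$ and equals $S_1(t,x)$ at $\xi=\expe^{-t}$ for large $t$. \qed

\begin{thebibliography}{99}

\bibitem{BHNO18} T.~Bennett, C.~J. Howls, G.~Nemes and A.~B. Olde Daalhuis, Globally exact asymptotics for integrals with arbitrary order saddles, \emph{SIAM J. Math. Anal.} \textbf{50} (2018), 2144--2177.

\bibitem{Berry89} M.~V. Berry, Uniform asymptotic smoothing of Stokes's discontinuities, \emph{Proc. R. Soc. Lond. A} \textbf{422} (1989), 7--21.

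\bibitem{BH90} M.~V. Berry and C.~J. Howls, Hyperasymptotics, \emph{Proc. R. Soc. Lond. A} \textbf{430} (1990), 653--668.

\bibitem{BH91} M.~V. Berry and C.~J. Howls, Hyperasymptotics for integrals with saddles, \emph{Proc. R. Soc. Lond. A} \textbf{434} (1991), 657--675.

\bibitem{Bit16} A.~Bittmann, Sectorial analytic normalization for a class of doubly-resonant saddle-node vector fields in $(\mathbb C^3,0)$, arXiv:1605.05052.

\bibitem{Bit18} A.~Bittmann, Doubly-resonant saddle-nodes in $(\mathbb C^3,0)$ and the fixed singularity at infinity in Painlev\'e equations: analytic classification, \emph{Ann. Inst. Fourier} \textbf{68} (2018), 1715--1830.

\bibitem{BS07} B.~Braaksma and L.~Stolovitch, Small divisors and large multipliers, \emph{Ann. Inst. Fourier} \textbf{57} (2007), 603--628.

\bibitem{CC16} O.~Costin and R.~D. Costin, A new type of factorial series expansions and applications, arXiv:1608.01010.

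\bibitem{CK99} O.~Costin and M.~D. Kruskal, On optimal truncation of divergent series solutions of nonlinear differential systems; Berry smoothing, \emph{Proc. R. Soc. Lond. A} \textbf{455} (1999), 1931--1956.

\bibitem{CF26} S.~Crew and J.~Feldbrugge, Asymptotic evaluation of multidimensional oscillatory integrals, arXiv:2610.22767.

\bibitem{Ecalle05} J.~\'Ecalle, Twisted resurgence monomials and canonical-spherical synthesis of local objects, in \emph{Analyzable Functions and Applications}, Contemp. Math. \textbf{373}, Amer. Math. Soc., 2005.

\bibitem{GMN10} D.~Gaiotto, G.~W. Moore and A.~Neitzke, Four-dimensional wall-crossing via three-dimensional field theory, \emph{Comm. Math. Phys.} \textbf{299} (2010), 163--224.

\bibitem{HKNO} C.~J. Howls, J.~R. King, G.~Nemes and A.~B. Olde Daalhuis, Smoothing of the higher-order Stokes phenomenon, \emph{Stud. Appl. Math.} \textbf{154} (2025), e70008; arXiv:2410.04894.

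\bibitem{HLO04} C.~J. Howls, P.~J. Langman and A.~B. Olde Daalhuis, On the higher-order Stokes phenomenon, \emph{Proc. R. Soc. Lond. A} \textbf{460} (2004), 2285--2303.

\bibitem{MS16} C.~Mitschi and D.~Sauzin, \emph{Divergent Series, Summability and Resurgence I}, Lecture Notes in Math. \textbf{2153}, Springer, 2016.

\bibitem{MW97} B.~T.~M. Murphy and A.~D. Wood, Hyperasymptotic solutions of second order ordinary differential equations with a singularity of arbitrary integer rank, \emph{Methods Appl. Anal.} \textbf{4} (1997), 250--260.

\bibitem{Nemes22} G.~Nemes, Dingle's final main rule, Berry's transition, and Howls' conjecture, \emph{J. Phys. A} \textbf{55} (2022), 494001.

\bibitem{OD98} A.~B. Olde Daalhuis, Hyperasymptotic solutions of higher order linear differential equations with a singularity of rank one, \emph{Proc. R. Soc. Lond. A} \textbf{454} (1998), 1--29.

\bibitem{OD05a} A.~B. Olde Daalhuis, Hyperasymptotics for nonlinear ODEs I. A Riccati equation, \emph{Proc. R. Soc. A} \textbf{461} (2005), 2503--2520.

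\bibitem{OD05b} A.~B. Olde Daalhuis, Hyperasymptotics for nonlinear ODEs II. The first Painlev\'e equation and a second-order Riccati equation, \emph{Proc. R. Soc. A} \textbf{461} (2005), 3005--3021.

\bibitem{OD22} A.~B. Olde Daalhuis, Exponentially-improved asymptotics and numerics for the (un)perturbed first Painlev\'e equation, \emph{J. Phys. A} \textbf{55} (2022), 304004.

\bibitem{OO95} A.~B. Olde Daalhuis and F.~W.~J. Olver, Hyperasymptotic solutions of second-order linear differential equations I, \emph{Methods Appl. Anal.} \textbf{2} (1995), 173--197.

\bibitem{Paris11} R.~B. Paris, \emph{Hadamard Expansions and Hyperasymptotic Evaluation}, Cambridge University Press, 2011.

\bibitem{Wasow} W.~Wasow, \emph{Asymptotic Expansions for Ordinary Differential Equations}, Interscience, 1965.

\end{thebibliography}

\end{document}
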